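# On the Error Probability of Gaussian Feedback Channels with Peak-Energy and Energy-Harvesting Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest error probability of block codes for the additive white Gaussian noise (AWGN) channel with noiseless feedback, when the energy constraint must hold on every sample path. Under a peak-energy constraint, we determine this probability up to a constant factor at every rate $R$ between zero and capacity. It is $\Theta\big(n^{-(1+\rho_R)/2}e^{-n\mathsf E_{\rm sp}(R)}\big)$, where $\mathsf E_{\rm sp}$ is Shannon's sphere-packing exponent and $-\rho_R$ is its slope. Under energy-harvesting (EH) constraints with i.i.d. arrivals and an infinite battery, we determine the reliability function at every such rate. It has a single-letter expression in the Laplace transform of the arrivals, and it is attained by an explicit code that does not depend on their law. Both constructions use save-and-transmit, with a saving phase that follows the transmission and whose length is set by the feedback. As a by-product, we obtain the reliability function of the AWGN EH channel without feedback at all rates above the critical rate.

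## I. Introduction

### A. Gaussian Channels with Hard Energy Constraints

In time slot $i$, a source sends $X_i\in\mathbb R$ and a destination receives $Y_i=X_i+Z_i$, where $Z_1,Z_2,\ldots$ are independent standard normal variables. The source learns $Y_i$ before choosing $X_{i+1}$. The *peak-energy constraint* is
$$\sum_{i=1}^nX_i^2\le nP\qquad\text{on every sample path.}\tag{1}$$
In the *EH model*, an amount of energy $E_i\ge0$ enters an initially empty battery of infinite size in slot $i$, and we require
$$\sum_{l=1}^iX_l^2\le\sum_{l=1}^iE_l\qquad\text{for all }i\le n,\text{ on every sample path.}\tag{2}$$
The arrivals are i.i.d. with mean $P\in(0,\infty)$, and the source observes them causally. Both models have capacity $\mathrm C=\frac12\ln(1+P)$. For the EH model, Ozel and Ulukus [2] attained it with the save-and-transmit strategy.

### B. Error Exponents

For codes without feedback under (1), Shannon [3] proved upper and lower bounds on the error probability. They agree up to a constant factor between the critical rate
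$$R_{\rm cr}=\tfrac12\ln\Big(\tfrac12+\tfrac P4+\tfrac12\sqrt{1+P^2/4}\Big)$$
and capacity, where the exponent is $\mathsf E_{\rm sp}(R)$. At low rates the sphere-packing exponent is out of reach without feedback: as $R\to0$, the optimal exponent tends to $P/4$ while $\mathsf E_{\rm sp}(R)$ tends to $P/2$.

If feedback is available and only the *expected* energy is constrained, the error probability can decay doubly exponentially or faster [4], [5]. Wyner [6] observed that the Schalkwijk–Kailath scheme loses this property under (1). Pinsker [7] showed that $\mathsf E_{\rm sp}$ remains an upper bound with feedback under (1), and that $P/2$ is attainable for a fixed number of messages; see also [8]. Zigangirov [9] gave further block feedback schemes for Gaussian and binary symmetric channels, with exponents that meet converse bounds over ranges of rates. We have not verified the range covered in his Gaussian case, so we claim no priority for the bare exponent under (1). We know of no earlier result that determines the error probability up to a constant factor at a positive rate below $R_{\rm cr}$.

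For the EH model, the refined analyses in [1], [10]–[13] concern fixed error probabilities or moderate deviations. To our knowledge, the reliability function for random arrivals has not been determined at any rate in $(0,\mathrm C)$, with or without feedback.

### C. Main Contribution

For every $R\in(0,\mathrm C)$, we find the exact order of the optimal error probability with feedback under (1) (Theorem 1) and its exact exponent under (2) (Theorem 2). Corollary 1 gives the exponent under (2) without feedback for $R\ge R_{\rm cr}$.

Our starting point is the use of save-and-transmit by Fong and Tan [1]. They pair an inner code with a silent phase, bound decoding errors and energy outages separately, and size the silent phase so that the asymptotic performance of the inner code survives. In the error exponent regime, a silent phase of sublinear length generally stores too little, and one of linear length costs rate. Feedback resolves this conflict. We let the source fall silent once the inner code has done its work, and spend the savings on a very short closing phase. A late stop leaves little energy, but it is also unlikely. Each slot of saving contributes at least as much to the exponent as a slot of transmission, so nothing is lost.

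Several other ingredients are borrowed.

- The closing phase is Pinsker's linear scheme [7].
- Stopping according to an empirical correlation appears in [14].
- Our explicit EH code refines an estimation error as in [4], and is decoded from a final description as in [15].
- Lemma 2 adapts an observation from [16].
- The converses use tilted channels as in [17], [18]. Choosing the tilt adaptively goes back to Augustin; see [17].

In the EH converse, the source can carry energy between periods of different statistics. We handle this by changing the statistics at a time that depends on the battery level.

### D. Paper Outline

Section II gives the definitions, three preliminary results and the main results. Sections III and IV treat the peak-energy and EH models respectively. Section V lists some remaining questions. Three technical lemmas are proved in the appendices.

### E. Notation

Logarithms are natural. We write $x^t=(x_1,\ldots,x_t)$, $\|x\|$ for the Euclidean norm, and $\angle(x,y)$ for the angle between two vectors, taken to be $\pi/2$ if one of them vanishes. The normal density with mean $m$ and variance $s$ is $\mathcal N(\cdot\,;m,s)$, the standard normal distribution function is $\Phi$, and the beta function is $\mathrm B$. If $U\in\mathbb R^t$ has a uniformly distributed direction and $y\ne0$, then $\sin^2\angle(U,y)$ has the $\mathrm{Beta}(\frac{t-1}2,\frac12)$ distribution.

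## II. Problem Formulation, Preliminaries and Main Results

### A. Codes

**Definition 1.** An *$(n,M)$-peak-energy code* consists of a message $W$ uniform on $\{1,\ldots,M\}$, encoding functions $X_i=f_i(W,Y^{i-1})$ satisfying (1), and a decoding function $\hat W=\varphi(Y^n)$. An *$(n,M)$-EH code* is defined in the same way, with $X_i=f_i(W,E^i,Y^{i-1})$ satisfying (2). The variables $W$, $E^n$ and $Z^n$ are independent.

**Definition 2.** For $M=\lceil e^{nR}\rceil$, let $\varepsilon_{\rm PE}(n,R)$ and $\varepsilon_{\rm EH}(n,R)$ be the infima of $\Pr\{\hat W\ne W\}$ over these two classes. Let $\varepsilon^{\circ}_{\rm EH}(n,R)$ be the infimum over EH codes whose encoders ignore $Y^{i-1}$.

### B. The Exponent Function

For $s\ge0$, let $\Lambda(s)\triangleq-\ln\mathbb E[e^{-sE_1}]$ in the EH model and $\Lambda(s)\triangleq sP$ in the peak-energy model. In both cases $\Lambda$ is increasing and concave, with $\Lambda(0)=0$ and $\Lambda'(0)=P$. For $\rho>0$ and $v\in(0,1)$, define
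$$A(\rho,v)\triangleq\frac\rho2\ln\frac{\rho}{(1+\rho)v}+\frac12\ln\frac1{(1+\rho)(1-v)}.$$
This is $\frac{1+\rho}2$ times the binary divergence between $\frac\rho{1+\rho}$ and $v$. Define
$$F(\rho)\triangleq\min_{0<v<1}\{A(\rho,v)+\Lambda(v/2)\},\qquad \mathsf E(R)\triangleq\sup_{\rho>0}\{F(\rho)-\rho R\}.\tag{3}$$
The choice $v=\rho/(1+\rho)$ shows that
$$0\le F(\rho)\le\Lambda\Big(\frac{\rho}{2(1+\rho)}\Big)<\Lambda(1/2).\tag{4}$$
Hence $\mathsf E$ is finite and convex, and therefore continuous, on $(0,\infty)$.

The function
$$\psi(\rho,r)\triangleq\frac{(1+\rho)^2(e^{2r}-1)}{1+\rho(1-e^{-2r})}$$
is strictly increasing in each of $\rho\ge0$ and $r>0$, and it is unbounded in $\rho$. For $R\in(0,\mathrm C)$ we have $\psi(0,R)<P$, so there is a unique $\rho_R>0$ with $\psi(\rho_R,R)=P$. Solving $\psi(1,R)=P$ shows that $\rho_R\le1$ exactly when $R\ge R_{\rm cr}$. Define
$$\mathsf E_{\rm sp}(R)\triangleq\frac{\rho_RPe^{-2R}}{2(1+\rho_R)}-\frac12\ln\big(1+\rho_R(1-e^{-2R})\big).\tag{5}$$
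This is Shannon's exponent $\frac P2-\frac12\sqrt P\,G\cos\vartheta-\ln(G\sin\vartheta)$ from [3], with $\sin\vartheta=e^{-R}$ and $G^2=e^{2R}(1+\rho_R\cos^2\vartheta)$.

For fixed $\rho$, put
$$r(v)\triangleq\frac12\ln\frac\rho{(1+\rho)v},\qquad p(v)\triangleq\frac\rho v-\frac1{1-v},\qquad \mu(v)\triangleq\frac{v(1-v)}{2\rho}.$$
The following lemma is proved in Appendix A.

**Lemma 1.** *Let $R\in(0,\mathrm C)$. The supremum in (3) is attained at some $\rho\in(0,\rho_R]$. For this $\rho$, there are minimizers $v_1\ge v_2$ in (3) such that*
$$r(v_1)\le R\le r(v_2),\qquad p(v_j)=\Lambda'(v_j/2)\quad(j=1,2).$$
*If $\Lambda(s)=sP$, then $\rho=\rho_R$, $v_1=v_2$ and $\mathsf E(R)=\mathsf E_{\rm sp}(R)$.*

### C. The Tilted Channel

Let $q(y|x)=\mathcal N(y;x,1)$. Given $(\rho,v)$, set
$$a=1-v,\qquad\sigma^2=(1+\rho)(1-v),\qquad\theta=\rho(1-v)/v.$$
Then $\sigma^2/\theta=e^{-2r(v)}$ and $\theta=a^2p(v)+\sigma^2$. Define
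$$\tilde q(y|x)\triangleq\mathcal N(y;ax,\sigma^2),\qquad\bar q(y)\triangleq\mathcal N(y;0,\theta),$$
$$g(x,y)\triangleq\ln\frac{\tilde q(y|x)}{\bar q(y)}=r(v)+\frac{y^2}{2\theta}-\frac{(y-ax)^2}{2\sigma^2}.$$
Expanding the squares gives the pointwise identity
$$\ln\frac{\tilde q(y|x)}{q(y|x)}+\rho\,g(x,y)=A(\rho,v)+\frac v2x^2.\tag{6}$$
If $Y=ax+\sigma Z$ with $Z$ standard normal, then
$$g(x,Y)=r(v)+\mu(v)\big(x^2-p(v)\big)+\frac{a\sigma}{\theta}xZ-\frac12\Big(1-\frac{\sigma^2}\theta\Big)(Z^2-1).\tag{7}$$

The next lemma, proved in Appendix B, gives a normal approximation that is unaffected by feedback.

**Lemma 2.** *Fix $(\rho,v)$ with $r(v)=R$ and $p(v)=P$. Suppose that $\tilde q$ is used $t$ times with feedback, and that $\sum_{i\le t}X_i^2$ equals a constant $S\in[tP/2,2tP]$. Then $G=\sum_{i\le t}g(X_i,Y_i)$ satisfies*
$$\sup_z\left|\Pr\{G\le z\}-\Phi\Big(\frac{z-tR-\mu(v)(S-tP)}{s\sqrt t}\Big)\right|\le\frac\kappa{\sqrt t}.$$
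*Here $\kappa$ is a constant, and $s$ depends only on $S/t$ and lies in a fixed compact subset of $(0,\infty)$.*

### D. The Closing Phase

**Definition 3.** Let $k\ge1$ and $\beta>1$. Suppose that the source holds a number $\xi$ and an energy reserve $H$. The *$(k,\beta)$-closing phase* occupies $k$ slots, numbered here $1,\ldots,k$. The source sends $X_1=\xi$ and $X_{i+1}=-\beta(Y_i-X_i)$. If a symbol would overdraw the reserve, an *outage* occurs and the source is silent from that slot on. The destination computes $\hat\xi=\sum_{i=1}^k\beta^{1-i}Y_i$.

**Proposition 3** (cf. [7]). *For all $z>0$ and $0<\omega<1/(2\beta^2)$,*
$$\Pr\{|\hat\xi-\xi|\ge z\}\le(1-2\omega\beta^2)^{-k/2}e^{-\omega(H-\xi^2)}+2e^{-\beta^{2k-2}z^2/2}.\tag{8}$$

*Proof.* An outage implies $\xi^2+\beta^2\sum_{i<k}Z_i^2>H$, and the Chernoff bound gives the first term. Without an outage, the sum defining $\hat\xi$ telescopes to $\xi+\beta^{1-k}Z_k$, which gives the second term. ∎

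**Remark 1.** The destination need not know $H$. Since $\beta$ can be close to $1$, one unit of saved energy is worth almost $1/2$ in the exponent.

### E. Main Results

**Theorem 1.** *For every $P>0$ and $R\in(0,\mathrm C)$, there are constants $0<K_1\le K_2<\infty$ such that, for all sufficiently large $n$,*
$$K_1\,n^{-(1+\rho_R)/2}e^{-n\mathsf E_{\rm sp}(R)}\le\varepsilon_{\rm PE}(n,R)\le K_2\,n^{-(1+\rho_R)/2}e^{-n\mathsf E_{\rm sp}(R)}.$$

**Theorem 2.** *For every arrival law with mean $P\in(0,\infty)$ and every $R\in(0,\mathrm C)$,*
$$\lim_{n\to\infty}-\frac1n\ln\varepsilon_{\rm EH}(n,R)=\mathsf E(R).$$
*The limit is attained by explicit codes that depend only on $n$ and $R$, and whose encoder and decoder use $O(n)$ operations on real numbers.*

**Corollary 1.** *If $R_{\rm cr}\le R<\mathrm C$, then also $\lim_{n\to\infty}-\frac1n\ln\varepsilon^\circ_{\rm EH}(n,R)=\mathsf E(R)$.*

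**Remark 2.** Both achievability proofs rest on (4). A slot of transmission contributes $F(\rho)$ to the exponent, while a slot of saving contributes almost $\Lambda(1/2)$.

## III. Proof of Theorem 1

In this section, $\rho=\rho_R$ and $v$ is the minimizer from Lemma 1, so $r(v)=R$ and $p(v)=P$. We abbreviate
$$A=A(\rho,v),\qquad F=A+vP/2,\qquad\mathsf E=F-\rho R,\qquad u=e^{-2R}.$$
Implied constants depend only on $P$ and $R$, and $n$ is sufficiently large.

### A. Converse

Take any code with $M=\lceil e^{nR}\rceil$, and let $N=n+1$. Append one symbol, ignored by the decoder, that brings the total energy to exactly $NP$. Let $\tilde\Pr$ be the law obtained by running this code over $\tilde q$. Put
$$G=\sum_{i\le N}g(X_i,Y_i),\qquad\gamma=\ln M-\tfrac12\ln N.$$
Since $\gamma-NR=O(\ln n)$, Lemma 2 provides a constant $\kappa_1$ such that
$$\tilde\Pr\{\gamma-\kappa_1<G\le\gamma\}\ge2/\sqrt N.$$
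If the outputs were i.i.d. with density $\bar q$ and independent of $W$, the decoder would be correct with probability $1/M$. The likelihood ratio of $\tilde\Pr$ to that law is $e^G$, so
$$\tilde\Pr\{\hat W=W,\ G\le\gamma\}\le e^\gamma/M=1/\sqrt N.$$
Thus $\{\hat W\ne W,\ G>\gamma-\kappa_1\}$ has $\tilde\Pr$-probability at least $1/\sqrt N$. By (6), $d\Pr/d\tilde\Pr=e^{\rho G-NF}$. Therefore
$$\Pr\{\hat W\ne W\}\ge N^{-1/2}e^{\rho(\gamma-\kappa_1)-NF}\ge K_1n^{-(1+\rho)/2}e^{-n\mathsf E}.$$

### B. A Code with a Saving Phase of Random Length

We construct a code of length $n+k$ with $M=\lceil e^{(n+k)R}\rceil$ messages and energy at most $nP$, where $k$ is a constant.

*Constants.* By (4), $F<P/2$. Choose $\omega<1/2$ such that $\Delta\triangleq\omega P-F>0$. Choose $\beta>1$ with $2\omega\beta^2<1$, and $\eta\in(0,1)$ with $(1-\eta)F>\mathsf E$. Set
$$c=\frac\Delta{4\rho},\qquad\kappa_2=\frac{\rho(R+c+1)}{\eta P}+1,\qquad\delta=\min\Big\{\frac{\eta P}4,\frac\Delta{4\kappa_2}\Big\},\qquad\nu=\Big\lceil\frac{4P}c\Big\rceil.$$
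Finally, choose $k$ such that $\beta^{2k-2}\delta\ge128\,\nu^2P$.

*Codebook.* Let $\mathcal G$ be the set of $x\in\mathbb R^n$ such that $\|x\|^2=nP$ and
$$\big|\|x^t\|^2-tP\big|\le\delta(n-t)+\kappa_0\qquad\text{for all }t\le n.\tag{9}$$
For a suitable constant $\kappa_0$, this set contains at least half of the sphere. To see this, represent a uniform point by a normalized Gaussian vector. Its last $j$ coordinates have energy $nP\chi_j/\chi_n$, where $\chi_j$ is the $j$th partial sum of i.i.d. squared standard normals. Let $\delta'=\delta/(3P)$. By the strong law of large numbers, there is a constant $\kappa'$ such that, with probability at least $1/2$, both $|n/\chi_n-1|\le\delta'$ and $|\chi_j-j|\le\delta'j+\kappa'$ for all $j$. These inequalities imply (9) with $\kappa_0=2P\kappa'$.

Draw $x(1),\ldots,x(M)$ independently and uniformly from $\mathcal G$.

*Acceptance times.* Let $t_0=\lceil\eta n\rceil$. For $t_0\le t\le n$, define
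$$d_t=(R+c)(n-t)-\tfrac12\ln n,\qquad u_t=u\,e^{-2d_t/t}.$$
The numbers $u_t$ lie in a fixed compact subset of $(0,1)$. The *acceptance time* $\tau(w)$ of message $w$ is the first $t\in[t_0,n]$ such that
$$\sin^2\angle(x^t(w),Y^t)\le u_t.$$
If there is no such $t$, then $\tau(w)=\infty$. Both terminals can compute all acceptance times.

*Transmission and saving phases.* The source sends the symbols of $x(W)$ up to slot $\min\{\tau(W),n\}$. It is then silent through slot $n$.

*Closing phase.* An accepted message $w$ belongs to *class* $m\ge0$ if
$$4^m\le n-\tau(w)+1<4^{m+1}.$$
Divide the interval $(\sqrt\delta\,2^{m-1},\sqrt\delta\,2^m]$ into equal cells, one for each message of class $m$, in the order of their indices. If $W$ was accepted, the source runs the $(k,\beta)$-closing phase, with $\xi$ the midpoint of its cell and $H=nP-\|x^{\tau(W)}(W)\|^2$. Otherwise it stays silent. The destination declares the message whose cell contains $\hat\xi$, or message $1$ if there is none.

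The total energy is at most $nP$ on every sample path.

### C. Error Analysis

Write $\tau=\tau(W)$. Probabilities include the randomness of the codebook. The first lemma bounds the probability of stopping late.

**Lemma 4.** *For $t=n-j\ge t_0$,*
$$\Pr\{\tau>t\}\le O\big(n^{-(1+\rho)/2}\big)\,e^{-n\mathsf E+j(F+\Delta/2)}.$$

*Proof.* Condition on the codeword, and let $x=x^t(W)$ and $S=\|x\|^2$. By (9), $S\in[tP/2,2tP]$. Put $y=x+Z^t$ and $\phi=\angle(x,y)$. If $\tau>t$, then $Y^t=y$ and $\sin^2\phi>u_t$.

Since $\theta-\sigma^2=a^2P$, the sum $G=\sum_{i\le t}g(x_i,y_i)$ equals
$$tR-\frac{a^2P}{2\sigma^2\theta}\|y\|^2+\frac{a\sqrt S\cos\phi}{\sigma^2}\|y\|-\frac{a^2S}{2\sigma^2}.$$
Maximizing this quadratic over $\|y\|$ and using $\sigma^2/\theta=u$ gives
$$G\le tR+\frac S{2P}\Big(1-\frac{\sin^2\phi}u\Big).$$
Because $1-e^{-z}\le z$ for all real $z$, the event $\tau>t$ implies $G\le\gamma_t\triangleq tR+Sd_t/(tP)$. Hence
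$$\Pr\{\tau>t\mid x(W)\}\overset{(a)}\le e^{-tA-vS/2}\,\tilde{\mathbb E}\big[e^{\rho G}\mathbf 1\{G\le\gamma_t\}\big]\overset{(b)}\le O(n^{-1/2})\,e^{\rho\gamma_t-tA-vS/2},$$
where

- (a) follows from (6), with $\tilde{\mathbb E}$ taken when $x$ is sent over $\tilde q$;
- (b) follows by summing over the intervals $(\gamma_t-i-1,\gamma_t-i]$, $i\ge0$, each of which has probability $O(n^{-1/2})$ by Lemma 2.

The last exponent equals
$$-n\mathsf E-\frac\rho2\ln n+j(F+\rho c)+(S-tP)\Big(\frac{\rho d_t}{tP}-\frac v2\Big).$$
Since $|d_t|/t\le(R+c+1)/\eta$, the final term is at most $\kappa_2(\delta j+\kappa_0)$. The lemma follows from $\rho c+\kappa_2\delta\le\Delta/2$. ∎

The second lemma shows that the saved energy more than compensates for an early stop.

**Lemma 5.** *For $0\le j\le n-t_0$,*
$$\Pr\{\hat W\ne W\mid\tau=n-j\}\le O(1)\,e^{-j(F+3\Delta/4)}.$$

*Proof.* Condition on $W$, $x(W)$ and $Z^n$. These determine $Y^n$ and $\tau$, and the other codewords remain independent and uniform on $\mathcal G$. Let $m$ be the class of $W$, so that $4^m\le j+1<4^{m+1}$.

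Since $\mathcal G$ contains half of the sphere, a wrong message passes the test at time $t$ with probability at most
$$\frac2{\mathrm B(\frac{t-1}2,\frac12)}\int_0^{u_t}z^{(t-3)/2}(1-z)^{-1/2}dz=O\big(t^{-1/2}u_t^{t/2}\big)=O\big(e^{-nR-c(n-t)}\big).$$
Summing over messages and over $n-t\ge4^m-1$, the expected number of wrong messages in class $m$ is $O(e^{-c4^m})$. By independence and a union bound over sets of $\nu$ messages, class $m$ contains at least $\nu$ wrong messages with probability $O(e^{-c\nu4^m})=O(e^{-Pj})$.

Outside this event, the cell of $W$ has half-width at least $z=\sqrt\delta\,2^{m-2}/\nu$. Moreover, $\xi^2\le\delta(j+1)$, and $H\ge j(P-\delta)-\kappa_0$ by (9). By Proposition 3 and the choice of $k$, the closing phase fails with probability at most
$$O(1)\,e^{-\omega j(P-2\delta)}+2e^{-Pj}.$$
Finally, $P>\omega(P-2\delta)\ge F+3\Delta/4$. ∎

*Proof of the upper bound in Theorem 1.* For $j<n-t_0$, use $\Pr\{\tau=n-j\}\le\Pr\{\tau>n-j-1\}$. For $j=n-t_0$, bound this probability by $1$. Counting $\tau>n$ as an error, Lemmas 4 and 5 give
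$$\Pr\{\hat W\ne W\}\le O\big(n^{-(1+\rho)/2}\big)e^{-n\mathsf E}\Big(1+\sum_{j\ge0}e^{-j\Delta/4}\Big)+O\big(e^{-n(1-\eta)F}\big).$$
The series converges, and the last term is negligible by the choice of $\eta$. Some deterministic codebook does at least as well as the average. Since $k$ is a constant, expressing the bound in terms of the blocklength $n+k$ changes only the constant factor. ∎

## IV. Proofs of Theorem 2 and Corollary 1

In this section, $\rho$ is the maximizer from Lemma 1 and $F=F(\rho)$, so that $\mathsf E(R)=F-\rho R$. The following lemma is proved in Appendix C.

**Lemma 6.** *Let $w\in\mathbb R^\ell$ be a unit vector, let $S$ be a sum of $\ell$ independent arrivals, and let $Z^\ell$ be independent channel noise. For all sufficiently large $\ell$,*
$$\mathbb E\big[\sin^{\rho\ell}\angle(w,\sqrt S\,w+Z^\ell)\big]\le\ell\,e^{-\ell F}.$$

### A. An Explicit EH Code

Set
$$\ell=\lfloor\sqrt n\rfloor,\qquad k=\lceil n^{3/4}\rceil,\qquad\beta=1+n^{-1/8},\qquad K=\lfloor(n-k)/\ell\rfloor-1.$$
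The first $(K+1)\ell$ slots form blocks $0,\ldots,K$, and the last $k$ slots form the closing phase. The source is silent in block $0$ and in any leftover slots. Let $S_b$ be the energy harvested in block $b$.

Let $L=\lceil M^{1/\ell}\rceil$, and represent the message by a point $w_0\in\{1,\ldots,L\}^\ell$. Let $\mathcal A$ consist of $0$ and all numbers $\pm(1+1/n)^i/(2n)$, $i\ge0$, of magnitude at most $L\sqrt\ell$. Then $|\mathcal A|\le n^2$ for large $n$.

In block $b=1,\ldots,K$, the source acts as follows.

1. If $\|w_{b-1}\|\ge1/2$, it sends $\sqrt{S_{b-1}}\,w_{b-1}/\|w_{b-1}\|$. Let $\hat y_b$ be the received block scaled to unit norm. The source takes $\alpha_b\in\mathcal A$ nearest to $\langle w_{b-1},\hat y_b\rangle$ and sets $w_b=w_{b-1}-\alpha_b\hat y_b$.
2. If $\|w_{b-1}\|<1/2$, it saves its energy, and sets $\alpha_b=0$ and $w_b=w_{b-1}$.

Let $N$ be the first $b$ with $\|w_b\|<1/2$, or $\infty$ if there is none. Divide $[0,1]$ into $|\mathcal A|^K$ equal cells indexed by $\mathcal A^K$. If $N\le K$, the source runs the $(k,\beta)$-closing phase, with $\xi$ the midpoint of cell $(\alpha_1,\ldots,\alpha_K)$ and $H=S_N+\cdots+S_K$. Otherwise it stays silent.

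The destination reads the coefficients from $\hat\xi$ and rounds $\sum_b\alpha_b\hat y_b$ to the nearest integer point. This sum equals $w_0-w_K$, so the decision is correct if $N\le K$ and the closing phase succeeds.

Only previously harvested energy is spent, so (2) holds. Each block takes $O(\ell)$ real operations, and the closing phase takes $O(k+K)$.

*Error analysis.* Since $0\in\mathcal A$, the norms $\|w_b\|$ are nonincreasing and at most $L\sqrt\ell$. In case 1, the quantization error of $\alpha_b$ is therefore at most $\|w_{b-1}\|/n$. With $\phi_b=\angle(w_{b-1},\hat y_b)$, this gives
$$\frac{\|w_b\|^2}{\|w_{b-1}\|^2}\le\sin^2\phi_b+n^{-2}\le\max\big\{(1+1/n)\sin^2\phi_b,\ 2/n\big\}.$$
The energy $S_{b-1}$ and the noise of block $b$ are independent of $(w_0,\ldots,w_{b-1})$. By Lemma 6, for large $n$, the conditional expectation of $(\|w_b\|/\|w_{b-1}\|)^{\rho\ell}$ in case 1 is at most
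$$(1+1/n)^{\rho\ell/2}\,\ell e^{-\ell F}+(2/n)^{\rho\ell/2}\le3\ell e^{-\ell F}.$$
Iterating this bound and applying Markov's inequality, we obtain, uniformly in $0\le b\le K$,
$$\Pr\{N>b\}\le(2L\sqrt\ell)^{\rho\ell}\big(3\ell e^{-\ell F}\big)^b\le e^{\rho nR-b\ell F+o(n)}.\tag{10}$$

Now apply Proposition 3 with $\omega=\rho/(2(1+\rho))$ and $z=n^{-2K}/2$. We have $k\ln\beta\sim n^{5/8}$ and $K\ln n=O(\sqrt n\ln n)$, so the second term of (8) is at most $e^{-n^2}$. The first term is at most $e^{o(n)-\omega H}$. The event $\{N>b-1\}$ is independent of $S_b,\ldots,S_K$. Hence
$$\Pr\{\hat W\ne W\}\le\Pr\{N>K\}+e^{o(n)}\sum_{b=1}^K\Pr\{N>b-1\}\,e^{-(K-b+1)\ell\Lambda(\omega)}+e^{-n^2}.$$
By (4), $\Lambda(\omega)\ge F$. Together with (10) and $K\ell=n-o(n)$, this bounds the right-hand side by $e^{-n\mathsf E(R)+o(n)}$.

### B. Converse

Fix $R\in(0,\mathrm C)$ and $R'>R$. We show that every sequence of EH codes with $M\ge e^{nR'}$ has error exponent at most $\mathsf E(R)$. Letting $R\uparrow R'$ and using the continuity of $\mathsf E$ then completes the proof of Theorem 2.

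*The auxiliary law.* Take $v_1\ge v_2$ from Lemma 1, and mark the quantities of Section II associated with $v_j$ by the subscript $j$. In *mode $j$*, the channel is $\tilde q_j$, and the arrival has density $\exp(\Lambda(v_j/2)-v_jE_i/2)$ with respect to its true law. This tilted arrival has mean $\Lambda'(v_j/2)=p_j$ and finite variance. By (6), the log-likelihood ratio of a slot in mode $j$ relative to the true law is
$$F+\frac{v_j}2(X_i^2-E_i)-\rho\,g_j(X_i,Y_i).\tag{11}$$

Let $H_i=\sum_{l\le i}(E_l-X_l^2)\ge0$ be the battery level, and define
$$J_i\triangleq ir_1+(n-i)r_2+(\mu_2-\mu_1)H_i.$$
Let $T$ be the first $i\in\{1,\ldots,n\}$ with $J_i\le nR$, and let $T=n$ if there is none. Since $J_0=nr_2\ge nR$, we always have
$$J_{T-1}\ge nR.\tag{12}$$

Define $\tilde\Pr$ by running the code in mode 1 before slot $T$ and in mode 2 after it. In slot $T$ itself, the arrival follows mode 1 and the output follows the true channel $q$. This is well defined, because $\{T\le i\}$ is determined by $(W,E^i,Y^{i-1})$. Below, $o_p(n)$ denotes a term whose ratio to $n$ tends to zero in $\tilde\Pr$-probability.

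*The accumulated information.* Let
$$\Gamma=\sum_{i<T}g_1(X_i,Y_i)+\sum_{i>T}g_2(X_i,Y_i).$$
By (7), a summand in mode $j$ has conditional mean $r_j+\mu_j(X_i^2-p_j)$ and conditional variance $O(1+X_i^2)$. By (2), $\tilde{\mathbb E}\sum_iX_i^2=O(n)$. Thus $\Gamma$ differs from the sum of the conditional means by $o_p(n)$.

The centered arrivals are martingale differences with bounded variances. By Doob's inequality, their partial sums are uniformly $o_p(n)$. In particular $E_T=o_p(n)$, and we may replace $p_j$ by $E_i$ in the conditional means. This gives
$$\Gamma=(T-1)r_1-\mu_1H_{T-1}+(n-T)r_2+\mu_2(H_T-H_n)+o_p(n).\tag{13}$$
Using $H_T=H_{T-1}+E_T-X_T^2$, we can write (13) in two ways:
$$\Gamma=J_T-\mu_1X_T^2-\mu_2H_n+o_p(n),\tag{14}$$
$$\Gamma=J_{T-1}-\mu_2(X_T^2+H_n)+o_p(n).\tag{15}$$
If $J_T\le nR$, we use (14). Otherwise $T=n$, and we use (13) with $r_1\le R$. In both cases,
$$\Gamma\le nR+o_p(n).\tag{16}$$

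*The code fails under the auxiliary law.* For $1\le t\le n$, let $\mathrm Q_t$ be the law under which $W$, the arrivals and the outputs are mutually independent, with the following marginals:

- $W$ is uniform;
- the arrivals follow mode 1 through slot $t$ and mode 2 afterwards;
- the outputs have density $\bar q_1$ before slot $t$, $\mathcal N(\cdot\,;0,n^2)$ in slot $t$, and $\bar q_2$ afterwards.

Then $\mathrm Q_t\{\hat W=W\}=1/M$. On $\{T=t\}$,
$$\ln\frac{d\tilde\Pr}{d\mathrm Q_t}\le\Gamma+\ln n+\frac{Y_T^2}{2n^2},$$
and $\tilde{\mathbb E}[Y_T^2]=O(n)$. For any $\delta\in(0,R'-R)$, (16) therefore gives
$$\tilde\Pr\{\hat W=W\}\le o(1)+n\,e^{n(R+\delta)}/M\longrightarrow0.\tag{17}$$

*The cost of the change of measure.* Let $D=\ln(d\tilde\Pr/d\Pr)$. Summing (11) over $i\ne T$ and adding the contribution of $E_T$, we obtain
$$\begin{aligned}D&=(n-1)F+\Lambda(v_1/2)-\frac{v_1}2(H_{T-1}+E_T)+\frac{v_2}2(H_T-H_n)-\rho\Gamma\\&\overset{(a)}\le nF+O(1)-\frac{v_2}2(X_T^2+H_n)-\rho\Gamma\\&\overset{(b)}=nF-\rho J_{T-1}-\frac{v_2^2}2(X_T^2+H_n)+o_p(n)\\&\overset{(c)}\le n\mathsf E(R)+o_p(n),\end{aligned}$$
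where

- (a) follows from $v_1\ge v_2$ and $H_{T-1}+E_T\ge0$;
- (b) follows from (15) and $\rho\mu_2=v_2(1-v_2)/2$;
- (c) follows from (12).

Together with (17), this yields
$$\Pr\{\hat W\ne W\}\ge e^{-n(\mathsf E(R)+\delta)}\,\tilde\Pr\{\hat W\ne W,\ D\le n(\mathsf E(R)+\delta)\}\ge\tfrac12e^{-n(\mathsf E(R)+\delta)}$$
for large $n$. Since $\delta$ can be arbitrarily small, Theorem 2 follows. ∎

**Remark 3.** The outputs and the arrivals are jointly independent of $W$ under $\mathrm Q_t$. Hence Theorem 2 remains true if the destination observes $E^n$.

### C. Codes without Feedback

*Proof of Corollary 1.* The converse is contained in Theorem 2. For achievability, Lemma 1 gives $\rho\le\rho_R\le1$.

Use blocks $0,\ldots,K$ of length $\ell=\lfloor\sqrt n\rfloor$, now with $K=\lfloor n/\ell\rfloor-1$. Draw independent uniform unit vectors $U_b(w)\in\mathbb R^\ell$. The source is silent in block $0$ and sends $\sqrt{S_{b-1}}\,U_b(W)$ in block $b\ge1$. Given the received blocks $y_b$, the destination picks a message that minimizes
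$$\Pi(w)=\prod_{b=1}^K\sin\angle(U_b(w),y_b).$$

For $w\ne W$, conditionally on the outputs and the transmitted vectors,
$$\mathbb E\big[\Pi(w)^{-(\ell-2)}\big]=\left(\frac{\mathrm B(\frac12,\frac12)}{\mathrm B(\frac{\ell-1}2,\frac12)}\right)^{K}\le(2\ell)^K.$$
Markov's inequality, the union bound and $\min\{1,z\}\le z^\rho$ give
$$\Pr\{\hat W\ne W\}\le\big(M(2\ell)^K\big)^\rho\,\mathbb E\big[\Pi(W)^{\rho(\ell-2)}\big].$$
The factors of $\Pi(W)$ are independent. By Jensen's inequality and Lemma 6, the expectation is at most $(\ell e^{-\ell F})^{K(1-2/\ell)}$. Hence some deterministic codebook has error probability at most $e^{-n\mathsf E(R)+o(n)}$. ∎

## V. Concluding Remarks

With feedback and a hard energy constraint, the Gaussian channel has no critical rate: a single formula for the exponent holds from zero rate to capacity.

Several questions remain. Theorem 1 does not identify the leading constant, and its code is obtained by random selection. Theorem 2 determines only the exponent, and its complexity count assumes exact real arithmetic. Both codes rely on noiseless feedback. Without feedback, we do not determine the reliability function below the critical rate.

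## Appendix A: Proof of Lemma 1

The function $A(\rho,v)$ tends to infinity as $v\to0$ or $v\to1$, locally uniformly in $\rho>0$. Hence the minimum in (3) is attained, the minimizers stay locally in a compact subset of $(0,1)$, and $F$ is continuous. Since $\partial A/\partial v=-p(v)/2$, every minimizer satisfies
$$p(v)=\Lambda'(v/2)\in(0,P].\tag{18}$$
In particular, $v=\rho z/(1+\rho)$ for some $z\in(0,1)$. For such $v$,
$$A(\rho,v)=-\frac\rho2\ln z-\frac12\ln(1+\rho(1-z))\ge\frac\rho2(z-1-\ln z).$$
As $\rho\to0$, we also have $\Lambda(v/2)\ge(P-o(1))\rho z/2$, uniformly in $z$. Minimizing the sum over $z$ gives $\liminf_{\rho\to0}F(\rho)/\rho\ge\mathrm C$. Thus $F(\rho)-\rho R$ is positive for small $\rho$. By (4), it tends to $0$ as $\rho\to0$ and to $-\infty$ as $\rho\to\infty$. It therefore has a maximizer $\rho>0$.

Let $v'$ be a minimizer for a nearby value $\rho'$. Then
$$(\rho'-\rho)R\ge F(\rho')-F(\rho)\ge A(\rho',v')-A(\rho,v').$$
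As $\rho'\to\rho$, every limit point of $v'$ is a minimizer for $\rho$. Also, $\partial A/\partial\rho=r(v)$. Dividing by $\rho'-\rho$ and letting $\rho'\downarrow\rho$ gives a minimizer $v_1$ with $r(v_1)\le R$. Letting $\rho'\uparrow\rho$ gives a minimizer $v_2$ with $r(v_2)\ge R$. Since $r$ is decreasing, $v_1\ge v_2$.

Substitution shows that $p(v)=\psi(\rho,r(v))$. By (18), $\psi(\rho,R)\le p(v_2)\le P$, so $\rho\le\rho_R$.

If $\Lambda(s)=sP$, the minimized function is strictly convex in $v$. Then $v_1=v_2=\rho e^{-2R}/(1+\rho)$ and $\psi(\rho,R)=P$. Substituting these values into (3) gives (5). ∎

## Appendix B: Proof of Lemma 2

Fix $\zeta\in\mathbb R$. By (7) and a Gaussian integral,
$$\mathbb E\big[e^{\mathrm i\zeta g(x,Y)}\big]=c(\zeta)\,e^{h(\zeta)x^2}$$
for complex numbers $c(\zeta)\ne0$ and $h(\zeta)$ that do not depend on $x$. Each $X_l$ is determined before $Y_l$ is drawn. Hence
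$$c(\zeta)^{-m}\prod_{l\le m}e^{\mathrm i\zeta g(X_l,Y_l)-h(\zeta)X_l^2},\qquad0\le m\le t,$$
is a martingale, and it is bounded because the energy is at most $S$. Since $\sum_{l\le t}X_l^2=S$, we obtain
$$\mathbb E[e^{\mathrm i\zeta G}]=c(\zeta)^te^{h(\zeta)S}.$$
Thus $G$ has the same law as when every input equals $\sqrt{S/t}$, in which case it is a sum of i.i.d. terms. By (7), for $S/t\in[P/2,2P]$ their variance is bounded above and away from zero, and their third absolute central moment is bounded. The Berry–Esseen theorem completes the proof. ∎

## Appendix C: Proof of Lemma 6

Let $\phi$ be the angle in the statement, and put $m=\rho\ell/2$ and $h=(\ell-1)/2$. Given $S$, we have $\sin^2\phi=Q/(Q+V^2)$, where $Q\sim\chi^2_{\ell-1}$ and $V$ is an independent normal variable with mean $\sqrt S$ and variance $1$. We use the identities
$$z^{-m}=\frac1{\Gamma(m)}\int_0^\infty s^{m-1}e^{-sz}ds,$$
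$$\mathbb E[Q^me^{-sQ}]=\frac{2^m\,\Gamma(m+h)}{\Gamma(h)(1+2s)^{m+h}},\qquad\mathbb E[e^{-sV^2}\mid S]=\frac{e^{-sS/(1+2s)}}{\sqrt{1+2s}},$$
where $\Gamma(\cdot)$ is the gamma function. The substitution $v=2s/(1+2s)$, followed by averaging over $S$, gives
$$\mathbb E[\sin^{2m}\phi]=\frac1{\mathrm B(m,h)}\int_0^1v^{m-1}(1-v)^{(\ell-2)/2}e^{-\ell\Lambda(v/2)}dv.$$
Since $\Lambda\ge0$, (3) implies $\ell\Lambda(v/2)\ge(\ell-2)(F-A(\rho,v))$. With $\lambda=\rho^\rho/(1+\rho)^{1+\rho}$, the integrand is therefore at most
$$e^{-(\ell-2)F}\lambda^{(\ell-2)/2}v^{\rho-1}.$$
Stirling's formula gives $\mathrm B(m,h)=\Theta(\ell^{-1/2}\lambda^{\ell/2})$. Hence $\mathbb E[\sin^{\rho\ell}\phi]=O(\sqrt\ell\,e^{-\ell F})$, which proves the lemma. ∎
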